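# A short proof that the SO(N)₂ braid group representations are Gaussian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rowell and Wenzl described the centralizer algebras of the spinor objects of $SO(N)_2$ and $O(N)_2$ in terms of quantum tori. They showed that the associated braid group representations are Gaussian and have finite image. We give a short proof that treats both parities of $N$ at once. After condensing a boson, naturality of the braiding becomes a first-order recurrence whose solution is the Gaussian.

## 1. The theorem

For an object $X$ of a braided category with braiding $c$, let $\rho_X:B_n\to\operatorname{Aut}(X^{\otimes n})$ send $\sigma_i$ to $c_{X,X}$ acting on the factors $i$ and $i+1$.

Let $\omega$ be a root of unity of order $m$. The *quantum torus* $T_\omega(n)$ is the complex algebra with generators $u_1,\dots,u_{n-1}$ and relations
$$u_i^m=1,\qquad u_iu_{i+1}=\omega\,u_{i+1}u_i,\qquad u_iu_j=u_ju_i\quad(|i-j|>1).$$
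It is a twisted group algebra with basis $u^v=u_1^{v_1}\cdots u_{n-1}^{v_{n-1}}$, where $v\in(\mathbb Z/m)^{n-1}$. Let $T_\omega(n)^+$ be the subalgebra fixed by the automorphism that inverts every $u_i$.

Call $\zeta$ *admissible* if $\zeta^2=\omega$ and, when $m$ is odd, $\zeta^m=1$. Then $\zeta^{j^2}$ depends only on $j$ modulo $m$, and we put
$$G_i=\frac1{\sqrt m}\sum_{j\in\mathbb Z/m}\zeta^{j^2}u_i^{\,j}.$$
A *Gaussian representation* is one of the form $\sigma_i\mapsto\gamma G_i$ with $|\gamma|=1$.

Let $N\ge3$ and $q=e^{\pi\mathrm i/N}$. We consider the following spinor objects, which are recalled in §5. In each case $\omega$ has order $m$.

| Case | $N$ | Category | $X$ | $m$ | $\omega$ |
|---|---|---|---|---|---|
| I | odd | $SO(N)_2$ | $S$ | $N$ | $-q$ |
| II | even | $O(N)_2$ | $S$ | $2N$ | $-q$ |
| III | even | $SO(N)_2$ | $S_\pm$ | $N/2$ | $q^4$ |

**Theorem 1.** *In each case, and for any admissible $\zeta$, the following hold.*

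1. *There are algebra isomorphisms $\operatorname{End}(X^{\otimes n})\cong T_\omega(n)^+$, compatible with the inclusions from $n$ to $n+1$, under which*
$$\rho_X(\sigma_i)=e^{\pi\mathrm i(N-1)/8}\,G_i .$$
2. *If $m\ne4$, and so always in Cases I and II, this algebra is generated by the elements $u_i+u_i^{-1}$.*
3. *The group $\rho_X(B_n)$ is finite for every $n$. So is $\rho_P(B_n)$ for every object $P$ of $SO(N)_2$.*

### Previous work

Up to a change of generators, given in §6, this is the main theorem of Rowell and Wenzl [RW]. Their proof uses a duality between spinors and the algebra $U'_q\mathfrak{so}_n$, uniqueness results for unitary $U'_q\mathfrak{so}_n$-modules at roots of unity for $n\le5$, and Jones' basic construction. It then computes all braiding eigenvalues, including their signs, and matches them with Gauss sums. Finiteness is quoted from work on Gaussian representations [GJ, GR].

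Green and Nikshych [GN] later proved finiteness for all weakly group-theoretical braided fusion categories, a class containing $SO(N)_2$. Their proof rests on Natale's structure theorem for such categories and on the finiteness theorem for twisted doubles [ERW]. They also compute the representations coming from centers of Tambara–Yamagami categories, using explicit formulas for the braiding.

Condensing the boson of $SO(N)_2$ is a known idea. It underlies the classification of metaplectic categories [ACRW, BGPR], and for odd $N$ it produces a Tambara–Yamagami category [Bi]. The crossed braidings of these categories are classified by quadratic forms [Ga], and even analogues are constructed in [GLM]. The relation between gauging and inversion-fixed subalgebras of quantum tori is discussed in [GKRZ].

### What is new

The contribution is the proof. Its core is three short identities, (2)–(4) below, which give both the torus relations and the Gaussian coefficients.

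The only facts needed about $SO(N)_2$ are dimensions, twists and a few fusion rules. We use no $U'_q\mathfrak{so}_n$, subfactor theory, classification theorem or earlier finiteness theorem for braid groups. We compute no associator, eigenvalue sign or Gauss sum.

The proof also gives the scalar $\gamma$, which is left unspecified in [RW]. It treats Case III directly, whereas [RW] obtains that image as a subquotient of the one in Case II.

Besides condensation, two ingredients are borrowed. The operator $t$ below is the familiar operator that transfers an abelian charge between two defects (cf. [BBCW]). Proving finiteness through conjugation of monomials follows [GJ, GR].

## 2. Standard facts used

All categories are over $\mathbb C$. We suppress associators and the structure isomorphisms of tensor functors.

**Dimensions and twists** [EGNO, Chapters 4 and 8]. Write $d_P$ for the Frobenius–Perron dimension of $P$. Tensor functors between fusion categories preserve it. A simple object has $d_P\ge1$, with equality exactly when it is invertible.

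In a ribbon fusion category with positive dimensions, $d_P$ is the categorical dimension, and the twists $\theta_P$ of simple objects are roots of unity. For simple $X$ we have $\operatorname{Tr}(c_{X,X})=\theta_Xd_X$. Moreover, $c_{X,X}^2$ acts on a simple summand $P$ of $X\otimes X$ by $\theta_P/\theta_X^2$.

**Condensation** [DMNO, §§2.5, 3.3, 3.4]. Let $\mathcal C$ be such a ribbon category. A *boson* is an object $Z\not\cong\mathbf 1$ with $Z\otimes Z\cong\mathbf 1$ and $\theta_Z=1$. Then $c_{Z,Z}=1$, so $Z$ generates a copy of $\operatorname{Rep}(\mathbb Z/2)$. Its regular algebra $A=\mathbf 1\oplus Z$ is commutative.

Let $\mathcal D$ be the fusion category of right $A$-modules $M$ in $\mathcal C$, made into bimodules using $c_{A,M}$. The free module functor $F:\mathcal C\to\mathcal D$, $P\mapsto P\otimes A$, is a tensor functor with three formal properties.

**(D1)** $\operatorname{End}(F(P))\cong\operatorname{End}(P)\oplus\operatorname{Hom}(P,P\otimes Z)$ as vector spaces.

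**(D2)** Each $Y=F(X)$ has a half-braiding, induced by $c_{M,X}$. That is, there are isomorphisms $e_M:M\otimes Y\to Y\otimes M$, natural in $M\in\mathcal D$, with
$$e_{M\otimes M'}=(e_M\otimes1)(1\otimes e_{M'}),\qquad e_Y=F(c_{X,X}).$$

**(D3)** Twisting modules by the automorphism $(1,-1)$ of $A$ gives a tensor autoequivalence $g$ of $\mathcal D$, with $gF\cong F$ as tensor functors. Hence $g$ induces algebra automorphisms $\tau$ of the algebras $\operatorname{End}(F(P))$, compatible with tensor products. On the two summands in (D1), $\tau$ acts by $+1$ and $-1$. Thus $F$ identifies $\operatorname{End}(P)$ with the fixed algebra of $\tau$.

**Schur's theorem** [Ro, 10.1.4]. If the center of a group has finite index, then its commutator subgroup is finite.

## 3. The main argument

**Theorem 2.** *Let $\mathcal C$ be a ribbon fusion category with positive dimensions and a boson $Z$. Let $X,J,W$ be simple objects such that:*

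* **(a)** *$Z\otimes X\not\cong X$;*
* **(b)** *$W$ is self-dual, and either $d_W=1$, or $d_W=2$ and $Z\otimes W\cong W$;*
* **(c)** *$J$ is invertible, and both $J$ and $W\otimes J$ occur in $X\otimes X$;*
* **(d)** *$\omega:=\theta_J/\theta_{W\otimes J}$ has order $m=d_X^2$.*

*Then, for any admissible $\zeta$, there are algebra isomorphisms $\operatorname{End}(X^{\otimes n})\cong T_\omega(n)^+$, compatible with inclusions, under which $\rho_X(\sigma_i)=\theta_XG_i$. The groups $\rho_X(B_n)$ are finite.*

In Cases I and II we will take $J=\mathbf 1$, and $W$ will be the vector representation.

*Proof.* Put $Y=F(X)$, $b=F(J)$ and $R=F(c_{X,X})$. The object $b$ is invertible, and $Y$ is simple by (a) and (D1). We write products of invertible objects by juxtaposition.

**Step 1. An invertible object that fixes $Y$.** By (b) and (D1), $F(W)$ is either invertible or a sum of two non-isomorphic invertible objects. Let $a$ be an invertible summand of $F(W)$. Since $W$ is self-dual, $a^{-1}$ is also a summand.

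For invertible $h\in\mathcal D$ we have $\operatorname{Hom}(h,Y\otimes Y)\cong\operatorname{Hom}(h\otimes Y^*,Y)$, and both $h\otimes Y^*$ and $Y$ are simple. Therefore:

> $(*)$ The object $h$ occurs in $Y\otimes Y$ at most once, and it occurs if and only if $h\otimes Y^*\cong Y$.

By (c), both $b$ and $ab$ occur. Hence $a\otimes Y\cong ab\otimes Y^*\cong Y$. By $(*)$, each $a^sb$ with $s\in\mathbb Z$ then occurs exactly once. For $f\in\operatorname{End}(Y\otimes Y)$, let $f(s)$ be the scalar by which $f$ acts on $a^sb$.

It also follows from $(*)$ that $J$ and $W\otimes J$ occur only once in $X\otimes X$, so $c_{X,X}$ acts on each by a scalar. Since $F(W\otimes J)$ contains both $ab$ and $a^{-1}b$, we get
$$R(-1)=R(1),\qquad R(0)^2=\theta_J/\theta_X^2,\qquad R(0)^2/R(1)^2=\omega. \tag{1}$$

**Step 2. Three identities.** Choose an isomorphism $l:a\otimes Y\to Y$, and put
$$r=e_a\,l^{-1}:Y\to Y\otimes a,\qquad t=(1_Y\otimes l)(r\otimes1_Y)\in\operatorname{Aut}(Y\otimes Y).$$
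For each $n\ge1$, define an algebra automorphism $\alpha$ of $\operatorname{End}(Y^{\otimes n})$ by
$$\alpha(f)=(l\otimes1)(1_a\otimes f)(l^{-1}\otimes1).$$
Directly from the definition, $\alpha(f\otimes1_Y)=\alpha(f)\otimes1_Y$ and $\alpha(1_Y\otimes f)=1_Y\otimes f$. For $n=2$ we also have $\alpha(f)(s)=f(s-1)$. We claim that

$$(t\otimes1)(1_Y\otimes f)(t\otimes1)^{-1}=1_Y\otimes\alpha(f), \tag{2}$$
$$\alpha(t)=\lambda t\quad\text{for some scalar }\lambda, \tag{3}$$
$$R=t\,\alpha(R). \tag{4}$$

For (2), conjugation by $r\otimes1$ turns $1_Y\otimes f$ into $1_Y\otimes1_a\otimes f$. Conjugation by $1_Y\otimes l\otimes1$ turns this into $1_Y\otimes\alpha(f)$.

For (3), the interchange law gives $\alpha(t)=(1_Y\otimes l)(r'\otimes1_Y)$, where $r'=(l\otimes1_a)(1_a\otimes r)\,l^{-1}$. Both $r$ and $r'$ are isomorphisms $Y\to Y\otimes a$ between simple objects, so $r'=\lambda r$.

For (4), apply naturality of $e$ to $l$, and use $e_Y=R$ and $e_a=rl$:
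$$R\,(l\otimes1_Y)=(1_Y\otimes l)\,e_{a\otimes Y}=(1_Y\otimes l)(e_a\otimes1_Y)(1_a\otimes R)=t\,(l\otimes1_Y)(1_a\otimes R).$$

**Step 3. The Gaussian.** Evaluated at $s$, identities (3) and (4) read
$$t(s-1)=\lambda\,t(s),\qquad t(s)=R(s)/R(s-1).$$
By (1), $t(1)=t(0)^{-1}$ and $t(0)^2=\omega$. Hence $\lambda=\omega$ and $t(s)=t(0)\,\omega^{-s}$.

The values $t(0),\dots,t(m-1)$ are distinct, so the objects $b,ab,\dots,a^{m-1}b$ are pairwise non-isomorphic. Since $Y\otimes Y$ has dimension $m$,
$$Y\otimes Y\cong\bigoplus_{s=0}^{m-1}a^sb. \tag{5}$$
Thus $1,t,\dots,t^{m-1}$ is a basis of $\operatorname{End}(Y\otimes Y)$. Since $t(m)=t(0)$, we have $a^mb\cong b$, so $a$ has order $m$.

The product $t(1)\cdots t(m)$ equals $R(m)/R(0)=1$. For odd $m$ this says $t(0)^m=1$, and so $t(0)=\zeta$. For even $m$ we have $t(0)=\pm\zeta$. In either case, $u=\zeta^{-1}t$ satisfies
$$u(s)=\pm\omega^{-s},\qquad u^m=1,\qquad\alpha(u)=\omega u,\qquad R=\zeta u\,\alpha(R), \tag{6}$$
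where the sign is independent of $s$.

Write $R=\sum_{j=0}^{m-1}\kappa_ju^j$. The last equation in (6) gives
$$\kappa_j=\zeta\,\omega^{j-1}\kappa_{j-1}=\zeta^{2j-1}\kappa_{j-1},\qquad\text{so}\qquad\kappa_j=\zeta^{j^2}\kappa_0.$$
Since $F$ preserves dimensions,
$$m\kappa_0=\sum_{s=0}^{m-1}R(s)=\operatorname{Tr}(c_{X,X})=\theta_X\sqrt m.$$
Therefore
$$R=\frac{\theta_X}{\sqrt m}\sum_{j=0}^{m-1}\zeta^{j^2}u^j. \tag{7}$$

**Step 4. The torus.** Let $u_i,R_i\in\operatorname{End}(Y^{\otimes n})$ be $u,R$ acting on the factors $i$ and $i+1$. Identity (2) with $f=u$ gives $u_iu_{i+1}=\omega u_{i+1}u_i$. Distant $u_i$ commute, so we obtain a homomorphism
$$T_\omega(n)\to\operatorname{End}(Y^{\otimes n}),$$
compatible with inclusions. We show by induction that it is bijective. The case $n=1$ holds because $Y$ is simple.

Let $n\ge2$. The monomial $u^v$ is an eigenvector of $\alpha$ with eigenvalue $\omega^{v_1}$. Monomials with the same $v_1$ are linearly independent by induction. Hence all $m^{n-1}$ monomials are independent.

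By (5) and $(*)$, $Y\otimes Y\otimes Y^*\cong Y^{\oplus m}$. So, as vector spaces,
$$\operatorname{End}(Y^{\otimes n})\cong\operatorname{Hom}(Y^{\otimes(n-1)},Y^{\otimes n}\otimes Y^*)\cong\operatorname{End}(Y^{\otimes(n-1)})^{\oplus m}.$$
This has dimension $m^{n-1}$, which proves bijectivity.

**Step 5. Back to $\mathcal C$.** We have $g(b)\cong b$, and we claim that $g(a)\cong a^{-1}$.

If $d_W=1$, then $a=F(W)$ is self-dual and fixed by $g$. If $d_W=2$, then $m\ge d_J+d_{W\otimes J}=3$, so $a\not\cong a^{-1}$ and $F(W)\cong a\oplus a^{-1}$. Since $W$ is simple, $\tau$ fixes only the scalars in $\operatorname{End}(F(W))$. It therefore exchanges the two summand projections, which proves the claim.

Thus $g(a^sb)\cong a^{-s}b$, and so $\tau(f)(s)=f(-s)$. By (6), $\tau(u)=u^{-1}$, and hence $\tau(u_i)=u_i^{-1}$ for all $i$. Now (D3) identifies $\operatorname{End}(X^{\otimes n})$ with $T_\omega(n)^+$. By (7), $\rho_X(\sigma_i)$ corresponds to $R_i=\theta_XG_i$.

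**Step 6. Finiteness.** Let $w$ be $u_{i-1}$ or $u_{i+1}^{-1}$. Then $wu_iw^{-1}=\omega u_i$, so (6) gives $R_i=\zeta u_i\,wR_iw^{-1}$. Equivalently,
$$R_i\,w\,R_i^{-1}=\zeta u_iw.$$
Also, $R_i$ commutes with $u_j$ for $j\ne i\pm1$. Hence $\Gamma=\langle R_1,\dots,R_{n-1}\rangle$ normalizes the finite group $H=\{\zeta^ju^v\}$.

The kernel of the action of $\Gamma$ on $H$ has finite index. It is central in $\Gamma$ because $H$ spans $T_\omega(n)$. By Schur's theorem, $[\Gamma,\Gamma]$ is finite.

Finally, $R(0)$ is a root of unity by (1), and so is each ratio $R(s)/R(s-1)=t(s)$. Thus every $R_i$ has finite order. So $\Gamma/[\Gamma,\Gamma]$ is finite, and therefore $\Gamma$ is finite. ∎

## 4. Generators of the fixed algebra

This lemma is needed only for part 2 of Theorem 1 and its restatement in §6.

**Lemma 3.** *If $m\ne4$, then $T_\omega(n)^+$ is generated, as a unital algebra, by the elements $u_i+u_i^{-1}$.*

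*Proof.* For $m\le2$ we have $u_i+u_i^{-1}=2u_i$, and the claim is clear. So assume $\omega^4\ne1$.

The elements $x_v=u^v+u^{-v}$ span $T_\omega(n)^+$. With $\beta(v,w)=\omega^{-\sum_iv_{i+1}w_i}$, they satisfy
$$x_vx_w=\beta(v,w)\,x_{v+w}+\beta(v,w)^{-1}x_{v-w}.$$
Let $\delta_i$ be the standard basis vectors. Call $v$ *good* if $x_v$ lies in the algebra generated by the $x_{\delta_i}$. Taking $w=\delta_i$ shows:

> $(**)$ If two consecutive points of a line $v+\mathbb Z\delta_i$ are good, then all its points are good.

In particular, all multiples of $\delta_1$ are good. Suppose inductively that every $h$ supported in $\{1,\dots,i\}$ is good, and put $\delta=\delta_{i+1}$. For such $h$,
$$x_hx_\delta=x_{h+\delta}+x_{h-\delta},\qquad x_\delta x_h=\omega^{-h_i}x_{h+\delta}+\omega^{h_i}x_{h-\delta}.$$
If $h_i$ is $1$ or $2$, then $\omega^{2h_i}\ne1$, and solving these equations shows that $h+\delta$ is good. By $(**)$ in the direction $\delta_i$, the point $h+\delta$ is good for every $h$. By $(**)$ in the direction $\delta$, every point of $h+\mathbb Z\delta$ is good. This completes the induction. ∎

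## 5. Proof of Theorem 1

Put $k=\lfloor N/2\rfloor$. We use the following standard data for the unitary ribbon fusion category $SO(N)_2$. They come from the quantum dimension formula, the Casimir formula for twists and the level 2 fusion rules; see [NR, §3] and [GRR, §3].

The simple objects, listed without repetition, are:

* $V_0=\mathbf 1$ and $Z$, of dimension $1$, where $Z$ has highest weight $(2,0,\dots,0)$;
* $V_s$ for $1\le s<N/2$, self-dual of dimension $2$, with highest weight $(1^s,0^{k-s})$;
* for odd $N$, the spinor $S$ and $Z\otimes S$, of dimension $\sqrt N$;
* for even $N$, the half-spinors $S_\pm$ and the objects $Z\otimes S_\pm$, of dimension $\sqrt k$, and invertible objects $J_\pm$ with highest weights $(1,\dots,1,\pm1)$.

The twist for highest weight $\mu$ is $q^{\sum_j\mu_j(\mu_j+N-2j)}$. Thus
$$\theta_Z=1,\qquad\theta_{V_s}=q^{s(N-s)},\qquad\theta_{J_\pm}=q^{k^2},$$
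and the spinor or half-spinors have twist $e^{\pi\mathrm i(N-1)/8}$.

We have $Z\otimes Z\cong\mathbf 1$, so $Z$ is a boson, and $Z\otimes V_s\cong V_s$ for $s\ge1$. For odd $N$,
$$S\otimes S\cong V_0\oplus V_1\oplus\dots\oplus V_k.$$
For even $N$, we have $J_\pm\otimes V_s\cong V_{k-s}$ for $1\le s<k$, and
$$S_\pm\otimes S_\pm\cong J_\pm\oplus V_{k-2}\oplus V_{k-4}\oplus\cdots,\qquad S_+\otimes S_-\cong V_{k-1}\oplus V_{k-3}\oplus\cdots.$$

We now check the hypotheses of Theorem 2.

**Case I.** Take $X=S$, $J=\mathbf 1$ and $W=V_1$. Conditions (a)–(c) are in the list above. Also $\omega=q^{1-N}=-q$ has order $N=d_S^2$.

**Case II.** The category $O(N)_2$ is the $\mathbb Z/2$-equivariantization of $SO(N)_2$ under the diagram automorphism, which exchanges $S_+$ and $S_-$ and fixes $V_1$ and $Z$. Restriction to $SO(N)_2$ is a braided tensor functor preserving dimensions and twists. The simple object $S$ is induced from $S_+$ and restricts to $S_+\oplus S_-$. The vector representation $V$ is self-dual and restricts to $V_1$.

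The object $Z$ occurs once in $V_1\otimes V_1$ and is fixed by the automorphism. So $V\otimes V$ has a unique summand $\tilde Z$ restricting to $Z$. By uniqueness $\tilde Z$ is self-dual, so it is a boson. We have $\tilde Z\otimes V\cong V$ because $\tilde Z$ occurs in $V\otimes V^*$. We have $\tilde Z\otimes S\not\cong S$ because their restrictions differ.

By Frobenius reciprocity,
$$\operatorname{Hom}(V,S\otimes S)\cong\operatorname{Hom}\bigl(V_1,S_+\otimes(S_+\oplus S_-)\bigr)\ne0,$$
and in the same way $\mathbf 1$ occurs in $S\otimes S$. Take the boson $\tilde Z$, with $X=S$, $J=\mathbf 1$ and $W=V$. Then $\omega=-q$ has order $2N=d_S^2$.

**Case III.** Take $X=S_\pm$ and $J=J_\pm$. Take $W=V_2$ if $k\ge3$, and $W=J_\pm$ if $k=2$. The latter is self-dual, as is every representation of $\mathfrak{so}_4$. In both cases $W\otimes J\cong V_{k-2}$. Hence $\omega=q^{k^2-(k-2)(k+2)}=q^4$, which has order $k=d_{S_\pm}^2$.

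Theorem 2 and Lemma 3 now give parts 1 and 2, and the finiteness of $\rho_X(B_n)$.

**All other objects.** We use the usual cabling argument (cf. [NR, §2]). For even $N$, write $S=S_+\oplus S_-$ in $SO(N)_2$. Its braid images are finite, by restriction from Case II. For either parity, the fusion rules above show that every simple object occurs in a tensor power of $S$.

Write $P=\bigoplus_jP_j$ with $P_j$ simple. The pure braid group preserves each of the finitely many summands $P_{j_1}\otimes\dots\otimes P_{j_n}$ of $P^{\otimes n}$. By naturality, it acts on each by restrictions of cabled braids acting on a tensor power of $S$. Its image is therefore finite. The pure braid group has finite index in $B_n$, so $\rho_P(B_n)$ is finite. ∎

**Example.** For $N=3$ we have $\zeta=e^{2\pi\mathrm i/3}$, and $e^{\pi\mathrm i/4}G_1$ has eigenvalues $e^{3\pi\mathrm i/4}$ and $e^{\pi\mathrm i/12}$. These are the known braiding eigenvalues of the spin $\tfrac12$ object of $SU(2)_4=SO(3)_2$.

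## 6. The formulas as stated by Rowell and Wenzl

Rowell and Wenzl work in $T_q(n)$, whose generators we denote by $\hat u_i$. Their formulas follow from Theorem 1 by substitution. Put $p=N+1$, so that $q^p=-q$.

**Odd $N$.** The assignment $u_i\mapsto\hat u_i^{\,p}$ respects the relations, since $p$ is even and $q^{p^2}=-q$. It sends distinct monomials to distinct monomials, so it embeds $T_{-q}(n)$ in $T_q(n)$. It sends $u_i^2$ to $\hat u_i^2$.

Since $u_i$ has odd order, $u_i+u_i^{-1}$ and $u_i^2+u_i^{-2}$ are polynomials in each other. Replacing $j$ by $2j$ in $G_i$, and using $\zeta^4=q^2$, we obtain
$$\operatorname{End}(S^{\otimes n})\cong\langle\hat u_i^2+\hat u_i^{-2}\rangle,\qquad\sigma_i\mapsto\frac{\theta_S}{\sqrt N}\sum_{j=0}^{N-1}q^{2j^2}\hat u_i^{\,2j}.$$

**Even $N$.** Take the admissible root used in [RW],
$$\zeta=\exp\!\Bigl(\frac{\pi\mathrm i}{2N}\bigl(1-(-1)^{N/2}N\bigr)\Bigr).$$
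Since $p^2\equiv1\pmod{2N}$, we have $\zeta^{p^2}=\varepsilon\zeta$ for some sign $\varepsilon$. Send $u_i$ to $\hat u_i$ for odd $i$, and to $\varepsilon\hat u_i^{\,p}$ for even $i$. This is an isomorphism $T_{-q}(n)\to T_q(n)$ commuting with inversion.

For even $i$, replace $j$ by $pj$ in the image of $G_i$. The general term becomes
$$\varepsilon^{j^2+pj}\,\zeta^{j^2}\hat u_i^{\,j}=\zeta^{j^2}\hat u_i^{\,j},$$
because $p$ is odd. Applying Lemma 3 to $T_q(n)$, we obtain, for all $i$,
$$\operatorname{End}_{O(N)_2}(S^{\otimes n})\cong\langle\hat u_i+\hat u_i^{-1}\rangle,\qquad\sigma_i\mapsto\frac{\theta_S}{\sqrt{2N}}\sum_{j=0}^{2N-1}\zeta^{j^2}\hat u_i^{\,j}.$$

Both substitutions respect the inclusions from $n$ to $n+1$. These are exactly the descriptions of $\operatorname{End}(S^{\otimes n})$ and of the braid generators in [RW], with $\gamma=\theta_S$.

## References

[ACRW] E. Ardonne, M. Cheng, E. C. Rowell, Z. Wang, *Classification of metaplectic modular categories*, arXiv:1601.05460.

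[BBCW] M. Barkeshli, P. Bonderson, M. Cheng, Z. Wang, *Symmetry fractionalization, defects, and gauging of topological phases*, Phys. Rev. B 100 (2019), 115147.

[BGPR] P. Bruillard, P. Gustafson, J. Y. Plavnik, E. C. Rowell, *Dimension as a quantum statistic and the classification of metaplectic categories*, arXiv:1710.10284.

[Bi] M. Bischoff, *Conformal net realizability of Tambara–Yamagami categories and generalized metaplectic modular categories*, arXiv:1803.04949.

[DMNO] A. Davydov, M. Müger, D. Nikshych, V. Ostrik, *The Witt group of non-degenerate braided fusion categories*, J. Reine Angew. Math. 677 (2013), 135–177; arXiv:1009.2117.

[EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, American Mathematical Society, 2015.

[ERW] P. Etingof, E. C. Rowell, S. Witherspoon, *Braid group representations from twisted quantum doubles of finite groups*, Pacific J. Math. 234 (2008), 33–41.

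[Ga] C. Galindo, *Trivializing group actions on braided crossed tensor categories and graded braided tensor categories*, arXiv:2010.00847.

[GJ] D. M. Goldschmidt, V. F. R. Jones, *Metaplectic link invariants*, Geom. Dedicata 31 (1989), 165–191.

[GKRZ] P. Gustafson, A. Kimball, E. C. Rowell, Q. Zhang, *Braid group representations from twisted tensor products of algebras*, arXiv:1906.08153.

[GLM] C. Galindo, S. Lentner, S. Möller, *Modular $\mathbb Z_2$-crossed Tambara–Yamagami-like categories for even groups*, arXiv:2411.12251.

[GN] J. Green, D. Nikshych, *On the braid group representations coming from weakly group-theoretical fusion categories*, arXiv:1911.02633.

[GR] C. Galindo, E. C. Rowell, *Braid representations from unitary braided vector spaces*, arXiv:1312.5557.

[GRR] P. Gustafson, E. C. Rowell, Y. Ruan, *Metaplectic categories, gauging and property F*, arXiv:1808.00698.

[NR] D. Naidu, E. C. Rowell, *A finiteness property for braided fusion categories*, Algebr. Represent. Theory 14 (2011), 837–855; arXiv:0903.4157.

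[Ro] D. J. S. Robinson, *A Course in the Theory of Groups*, 2nd ed., Springer, 1996.

[RW] E. C. Rowell, H. Wenzl, *$SO(N)_2$ braid group representations are Gaussian*, Quantum Topol. 8 (2017), 1–33; arXiv:1401.5329.
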